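# The strongest Casimir–Polder potential that a Fock state can induce

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light can lend a ground-state atom part of the Casimir–Polder potential of its excited state. Existing calculations of this effect are either perturbative in the photon number or restricted to classical light. We determine, to all orders in the driving field, the largest time-averaged potential that any quantum state of near-resonant light with a given photon flux can induce on a two-level atom. The answer is fixed by one linear integral equation. For ideal mode matching it is attained by a multimode Fock state whose photons form a Fermi sea. This state outperforms all classical light at every flux, by more than 55% at about one photon per eight lifetimes. It saturates the potential exponentially fast in the flux, whereas a laser does so only algebraically.

## I. Introduction

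Atoms can now be held within a wavelength of dielectric structures, where the Casimir–Polder (CP) force [1] competes with the trap itself. The CP potential of an excited atom oscillates with distance and can repel [2], but it lasts for only one lifetime. Illuminating the atom keeps part of this potential alive. This raises the question of how large a part a given supply of photons can sustain.

Earlier work falls into two classes. The first treats the light to lowest order [3–5]. In particular, Haug, Bennett and Buhmann [5] quantised the driving field and obtained the resonant shift produced by a Fock state. It is proportional to the photon number and reproduces the classical result. The second class includes saturation through the Bloch equations, but takes the light to be classical [6,7]. In this way Fuchs, Bennett and Buhmann [7] found that a monochromatic laser yields at most half of the excited-state potential.

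Outside CP physics, atoms driven by particular quantum sources have been studied [8,9]. So have the peak excitation by $N$-photon pulses [10] and the best single-mode state for perturbative multiphoton absorption [11]. We know of no result giving the optimum over all states of light at finite flux.

Here we find that optimum, Eq. (20), together with a state that attains it. We use the exact scattering states of Rupasov and Yudson [12,13]. The main new ingredient is an exclusion principle, Eq. (11), which holds for every pulse of finite duration.

Section II defines the system, and Sec. III derives matching upper and lower bounds. Section IV states the result and compares it with classical driving. We conclude in Sec. V.

## II. System

A two-level atom with states $|0\rangle,|1\rangle$ and real transition dipole $\mathbf d$ is held at $\mathbf r_A$ near a reciprocal body of any shape. The dipole may point in any direction. The transition frequency $\omega_0$ includes the surface shift. We set $\hbar=c=\varepsilon_0=1$ and write $\sigma=|0\rangle\langle1|$ and $p=\sigma^\dagger\sigma$.

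We make the Markov and rotating-wave approximations for the driven dynamics, as in Refs. [6,7]. These require the decay rate, the Rabi frequency and the detunings of the photons to be small compared with $\omega_0$, with the inverse atom–surface distance, and with the widths of any resonances of the body. No further approximation is made.

### A. Field quantization

Let $\mathsf G(\omega)$ be the Green's tensor with both arguments at $\mathbf r_A$, and $\mathsf G^{(1)}$ its scattering part. The decay rate is $\Gamma=2\omega_0^2\,\mathbf d\cdot\mathrm{Im}\,\mathsf G(\omega_0)\cdot\mathbf d$. The CP potentials of the two levels are [2,14]

$$
U_0=\frac1\pi\int_0^\infty\! d\xi\,\frac{\omega_0\xi^2\,\mathbf d\cdot\mathsf G^{(1)}(i\xi)\cdot\mathbf d}{\omega_0^2+\xi^2},\qquad U_1=U_{\rm res}-U_0, \tag{1}
$$

with $U_{\rm res}=-\omega_0^2\,\mathbf d\cdot\mathrm{Re}\,\mathsf G^{(1)}(\omega_0)\cdot\mathbf d$. The CP force is the population-weighted mean of $-\nabla U_0$ and $-\nabla U_1$ [6,14]. With $P(t)=\langle p(t)\rangle$, the light-induced potential is therefore

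$$
\Delta E(t)=P(t)\,(U_1-U_0), \tag{2}
$$

where $P$ is held fixed when the gradient is taken.

At each frequency the atom couples to a single combination $b(\omega)$ of field modes. For the half-space of Ref. [5], this is the superposition of triplet modes [15] weighted by their amplitudes along $\mathbf d$ at $\mathbf r_A$. In the time domain, $[b(t),b^\dagger(t')]=\delta(t-t')$.

From now on time is measured in units of $1/\Gamma$. With $dA=b(t)\,dt$, the evolution operator obeys the Itô equation [16]

$$
dW_t=\left[L\,dA^\dagger-L^\dagger dA-\left(\tfrac12L^\dagger L+iH\right)dt\right]W_t,\qquad W_0=1. \tag{3}
$$

Its solution is unitary for any matrix $L$ and Hermitian matrix $H$. For our atom $L=\sigma$ and $H=\mu p$, where $\mu=\omega_0-\omega_L$ is the detuning from a carrier frequency $\omega_L$.

### B. External field

The atom starts in $|0\rangle$. The light arriving in channel $b$ during $0<t<T$ is in an arbitrary state, subject only to a bound on its mean photon number,

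$$
\langle N\rangle\le\Phi T .
$$

Thus $\Phi$ is the number of photons per atomic lifetime. We seek the supremum of

$$
\bar P=\frac1T\int_0^TP(t)\,dt \tag{4}
$$

over all such states, as $T\to\infty$. Light arriving after $T$ cannot affect $\bar P$, so we replace it by vacuum. Since the state is arbitrary, we may evaluate $\bar P$ at $\mu=0$. Other values of $\mu$ will serve to probe the same state.

## III. Non-perturbative theory

We write $*$ for convolution and use the normalised Lorentzians

$$
a_n(k)=\frac1{2\pi}\,\frac{n}{k^2+n^2/4},\qquad a_0=\delta,\qquad a_m*a_n=a_{m+n}.
$$

### A. Dwell time

Let $S(\mu)$ be the scattering matrix of the atom. We rely on the following known result [12,13]. The $N$-photon space has a complete orthogonal set of generalised eigenstates of $S(\mu)$, independent of $\mu$. Each consists of bound clusters of $n_1,\dots,n_r$ photons, with $\sum_j n_j=N$ and real frequencies per photon $k_1,\dots,k_r$ measured from the carrier. The eigenvalue is

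$$
\prod_{j=1}^r\frac{k_j-\mu-in_j/2}{k_j-\mu+in_j/2}. \tag{5}
$$

These are the eigenstates of the attractive $\delta$-Bose gas, whose completeness is proved, for example, in Ref. [17].

Differentiating Eq. (3) gives $iW_t^\dagger\partial_\mu W_t=\int_0^t W_{t'}^\dagger\, p\,W_{t'}\,dt'$. The total time spent in the excited state is therefore

$$
D(\mu)\equiv\int_0^\infty P\,dt=\langle iS^\dagger\partial_\mu S\rangle=\Big\langle\sum_j2\pi a_{n_j}(\mu-k_j)\Big\rangle .
$$

Define the positive measure $\rho(k)=\langle\sum_j a_{n_j-1}(k-k_j)\rangle$. Each cluster has unit weight in it, so

$$
D=2\pi\,a_1*\rho,\qquad \int d\rho\le\Phi T,\qquad T\bar P\le D(0). \tag{6}
$$

To make $D(0)$ large, one would like to concentrate $\rho$ at $k=0$. The next two subsections show how far this is possible.

### B. A bound on the inversion

Consider any $q$-level system obeying Eq. (3). We claim that for every initial state of system and light,

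$$
\int_0^T\big\langle[L^\dagger,L](t)\big\rangle\,dt\le2\ln q . \tag{7}
$$

For vacuum input this follows from a known entropy inequality [18]. A general input needs a different argument.

Put $Y=\frac12[L^\dagger,L]$. For complex $y$, let $W_T(y)$ solve Eq. (3) with $yY\,dt$ added inside the square bracket. The Dyson series in $yY$ shows that $W_T(y)$ is entire in $y$, and that

$$
W_T(y)=W_T(0)\Big[1+y\int_0^TY(t)\,dt+O(y^2)\Big].
$$

An imaginary part of $y$ only changes $H$ to $H'=H-(\mathrm{Im}\,y)Y$. Hence $W_T(y)$ is unitary on the line $\mathrm{Re}\,y=0$. It is also bounded by $e^{T\|Y\|}$ throughout the strip $0\le\mathrm{Re}\,y\le1$.

On the line $\mathrm{Re}\,y=1$, the damping term becomes $\frac12L^\dagger L-Y=\frac12LL^\dagger$. Let $\tilde W$ be the transpose of $W$ in the system indices only. The increments $dA$ and $dA^\dagger$ commute with $W_t$, so

$$
d\tilde W=\tilde W\left[\tilde L\,dA^\dagger-\tilde L^\dagger dA-\left(\tfrac12\tilde L^\dagger\tilde L+i\tilde H'\right)dt\right],
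$$

where $\tilde L$ and $\tilde H'$ are the transposed matrices. The adjoint of this equation is Eq. (3) with coefficients $-\tilde L$ and $-\tilde H'$. Therefore $\tilde W$ is unitary, and each of the $q\times q$ operator-valued entries of $W$ has norm at most 1. Splitting $W$ into its $q$ cyclic diagonals gives $\|W_T(y)\|\le q$ on this line.

Hadamard's three-lines theorem now yields $\|W_T(y)\|\le q^{y}$ for $0\le y\le1$. Applying this to a normalised state and expanding to first order in $y$ gives $\int_0^T\langle Y\rangle dt\le\ln q$, which is Eq. (7).

For the atom itself $[L^\dagger,L]=2p-1$, so $\bar P\le\frac12+(\ln2)/T$. This bound takes no account of the flux. To obtain one that does, we apply Eq. (7) to a larger system.

### C. An exclusion principle for light

Send the same pulse through two fictitious ground-state atoms in sequence, with detunings $\mu+x$ and $\mu-x$. This cascade obeys Eq. (3) with [19]

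$$
L=\sigma_1+\sigma_2,\qquad H=\mu M+x(p_1-p_2)+\frac1{2i}\big(\sigma_2^\dagger\sigma_1-\sigma_1^\dagger\sigma_2\big),
$$

where $M=p_1+p_2$. In terms of $|\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$, the last two terms of $H$ equal $(x-\frac i2)|+\rangle\langle-|+\mathrm{h.c.}$ Both $L$ and $L^\dagger$ annihilate $|-\rangle$, so we may rephase this state to obtain

$$
H=\mu M+h\big(|+\rangle\langle-|+|-\rangle\langle+|\big),\qquad h^2=x^2+\tfrac14 . \tag{8}
$$

Real detunings give only $h\ge\frac12$. However, Eq. (8) defines a valid four-level system for every $h>0$. Let $D_2(h)=\int_0^\infty\langle M\rangle\,dt$ be its dwell time. We first bound this quantity and then evaluate it.

*Bound.* Since $[L^\dagger,L]=2M-2$, Eq. (7) gives $\int_0^T\langle M\rangle dt\le T+\ln4$. After time $T$ the system decays freely. The rest of the integral is the expectation at time $T$ of a matrix $X$ that conserves $M$.

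In the sector $M=1$, $X$ solves $K^\dagger X+XK=1$ with $K=\frac12L^\dagger L+iH$. In the basis $|\pm\rangle$ the solution is

$$
X=\begin{pmatrix}1&i/(2h)\\-i/(2h)&1+1/(2h^2)\end{pmatrix}.
$$

The state $|11\rangle$ decays to $|+\rangle$ at rate 2, so $X=2\cdot\frac12+1=2$ on that state. Thus $\|X\|\le2+1/(2h^2)$, and

$$
D_2(h)\le T+\ln4+2+\frac1{2h^2}. \tag{9}
$$

The evolution up to time $T$ is entire in $h$, and $X$ is singular only at $h=0$. Hence $D_2$ is real-analytic for all $h>0$.

*Evaluation.* For $h\ge\frac12$ the scattering matrix is $S(\mu-x)S(\mu+x)$. Both factors are diagonal in the basis of Eq. (5), so

$$
D_2(h)=D(\mu+x)+D(\mu-x). \tag{10}
$$

By Eq. (6), the right-hand side is even in $x$ and analytic for $|\mathrm{Im}\,x|<\frac12$. It is therefore analytic in $x^2=h^2-\frac14$ for all $h>0$, and Eq. (10) continues to $0<h<\frac12$.

In that range put $x=i(1-\gamma)/2$ with $0<\gamma<1$, so that $h^2=\gamma(2-\gamma)/4$. Partial fractions give $a_1(k+x)+a_1(k-x)=a_\gamma(k)+a_{2-\gamma}(k)$. Combining Eqs. (9) and (10), we obtain for all real $\mu$

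$$
\big[(a_\gamma+a_{2-\gamma})*\rho\big](\mu)\le\frac{T+C_\gamma}{2\pi},\qquad C_\gamma=2+\ln4+\frac2{\gamma(2-\gamma)}. \tag{11}
$$

For long pulses and small $\gamma$ this reads $\rho+a_2*\rho\lesssim T/2\pi$, so the photons cannot pile up at resonance. In the thermodynamic Bethe ansatz, the analogous statement is that the density of holes is non-negative [20]. Imaginary shifts are used to extract that density in Ref. [21]. Equation (11) holds for an arbitrary pulse at finite $T$ and needs no thermodynamic assumption.

### D. Upper bound at fixed flux

The best one can hope for is to fill a band around resonance up to this limit. For $B>0$, let $\rho_B$ vanish outside $[-B,B]$ and solve

$$
\rho_B(k)+\frac1\pi\int_{-B}^B\frac{\rho_B(k')\,dk'}{1+(k-k')^2}=\frac1{2\pi},\qquad|k|\le B. \tag{12}
$$

Define the function $\mathcal P(\Phi)$ parametrically by

$$
\Phi=\int_{-B}^B\rho_B(k)\,dk,\qquad\mathcal P=\int_{-B}^B\frac{\rho_B(k)\,dk}{k^2+1/4}. \tag{13}
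$$

Equation (12) is familiar from the super Tonks–Girardeau gas [22]. Appendix A proves two facts about it. First, each $\Phi>0$ corresponds to exactly one $B$. Second, for each $B$ there are a number $\lambda>0$ and a continuous function $\epsilon_+\ge0$, supported in $[-B,B]$, such that

$$
2\pi a_1\le\lambda+\epsilon_++a_2*\epsilon_+,\qquad\text{with equality on }[-B,B]. \tag{14}
$$

Integrating Eq. (14) against $\rho_B$ and using Eq. (12) gives

$$
\mathcal P(\Phi)=\lambda\Phi+\frac1{2\pi}\int\epsilon_+\,dk. \tag{15}
$$

Now take an arbitrary pulse. Let $r_\gamma$ be the supremum norm of the difference between $(a_\gamma+a_{2-\gamma})*\epsilon_+$ and $\epsilon_++a_2*\epsilon_+$. Since $\epsilon_+$ is uniformly continuous, $r_\gamma\to0$ as $\gamma\to0$. We integrate Eq. (14) against $\rho$ and Eq. (11) against $\epsilon_+$. With Eq. (6), this gives

$$
T\bar P\le(\lambda+r_\gamma)\Phi T+\frac{T+C_\gamma}{2\pi}\int\epsilon_+\,dk .
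$$

The right-hand side does not depend on the state. Letting $T\to\infty$ and then $\gamma\to0$, we conclude that

$$
\limsup_{T\to\infty}\ \sup\bar P\le\mathcal P(\Phi). \tag{16}
$$

### E. The optimal Fock state

To attain this bound, we first place the field on a ring of length $\ell$ with antiperiodic boundary conditions:

$$
H_{\rm ring}=-i\int b^\dagger\partial_xb\,dx+\mu p+i\big[\sigma b^\dagger(0)-\sigma^\dagger b(0)\big].
$$

Rupasov and Yudson [12] showed that distinct real solutions of

$$
e^{ik_j\ell}\,\frac{k_j-\mu-i/2}{k_j-\mu+i/2}=-\prod_{l\ne j}\frac{k_j-k_l-i}{k_j-k_l+i},\qquad j=1,\dots,N,
$$

define an eigenstate with $N$ excitations and energy $E=\sum_jk_j$. The overall minus sign comes from our boundary condition. Relative to the periodic case, it only shifts all frequencies by $\pi/\ell$.

We take logarithms and choose consecutive quantum numbers:

$$
\begin{aligned}
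Z(k_j)&=2\pi\left(j-\tfrac{N+1}2\right),\\
Z(k)&=\ell k+2\arctan[2(k-\mu)]-2\sum_l\arctan(k-k_l).
\end{aligned}\tag{17}
$$

Let $\mu=0$ and $\ell\to\infty$ with $N/\ell\to\Phi$. Appendix B shows that Eq. (17) has a solution with distinct real roots, symmetric about zero. It also shows that $Z'\ge c_0\ell$ for some $c_0>0$, and that $\ell^{-1}\sum_j\delta(k-k_j)$ converges weakly to $\rho_B$.

The Jacobian of Eq. (17) is

$$
J_{jl}=Z'(k_j)\,\delta_{jl}+2\pi a_2(k_j-k_l).
$$

Because $a_2$ has a positive Fourier transform, $J\ge c_0\ell$. The roots therefore depend smoothly on $\mu$, with $\partial_\mu k=J^{-1}v$ and $v_j=2\pi a_1(k_j)$. By the Hellmann–Feynman theorem, the excited population is $P_N=\partial_\mu E$. The columns of $J$ sum to $\ell+v_l$, so

$$
P_N=\sum_j(J^{-1}v)_j=\frac1\ell\Big(\sum_jv_j-v^{\mathsf T}J^{-1}v\Big). \tag{18}
$$

Inserted into Eq. (2), this gives the potential of the $N$-excitation state to all orders. Since $0\le v^{\mathsf T}J^{-1}v\le16N/(c_0\ell)$, Eq. (13) shows that

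$$
P_N\to\mathcal P(\Phi). \tag{19}
$$

It remains to turn the eigenstate $|0\rangle|\psi_N\rangle+|1\rangle|\psi_{N-1}\rangle$ into an incoming pulse. For $0<t<\ell$, no scattered light has yet returned to the atom. The ring then evolves exactly as the open system (3) does with this initial state, so $P(t)=P_N$ throughout.

To start from the ground state, we prepend an interval $-\tau<t<0$. In the branch $\psi_N$ this interval is left empty. In the branch $\psi_{N-1}$ it holds one photon with envelope $-e^{t/2}/\sqrt{1-e^{-\tau}}$, the time reverse of spontaneous emission [23]. This photon excites the atom with amplitude $\sqrt{1-e^{-\tau}}$. The state at $t=0$ is thus within trace distance $e^{-\tau/2}$ of the desired one, and

$$
|P(t)-P_N|\le e^{-\tau/2}\qquad(0<t<\ell).
$$

Both branches contain exactly $N$ photons. With $\tau=\sqrt T$, $\ell=T-\tau$ and $N=\lfloor\Phi T\rfloor$, we have a Fock state of duration $T$ for which $\bar P\to\mathcal P(\Phi)$.

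## IV. Results and discussion

Equation (16) and the construction above give our main result. For every flux $\Phi>0$,

$$
\boxed{\ \lim_{T\to\infty}\ \sup_{\langle N\rangle\le\Phi T}\ \left|\frac1T\int_0^T\Delta E\,dt\right|=\mathcal P(\Phi)\,|U_1-U_0|\ } \tag{20}
$$

with $\mathcal P$ given by Eqs. (12) and (13). The supremum runs over all quantum states of the light, and the Fock states of Sec. III E attain it in the limit. The same factor $\mathcal P$ gives the largest induced CP force. The body enters only through $U_0$, $U_1$, $\Gamma$ and the shape of the mode $b$.

### A. Perfect conductor, classical laser field

For a coherent input of amplitude $\beta(t)$, Eq. (3) gives the Bloch equations for $P$ and $u=\langle\sigma\rangle$:

$$
\dot u=-\left(\tfrac12+i\mu\right)u-(1-2P)\beta,\qquad\dot P=-P-2\,\mathrm{Re}(\beta^*u).
$$

For constant $|\beta|^2=\Phi$, the steady state is $P=4\Phi/(1+4\mu^2+8\Phi)$.

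As a check, take a dipole parallel to a perfect conductor at distance $z$. With $\zeta=2\omega_0z$,

$$
U_{\rm res}=\frac{d^2}{32\pi z^3}\left[(\zeta^2-1)\cos\zeta-\zeta\sin\zeta\right].
$$

In the notation of Ref. [5], the squared coupling is $\Phi=d^2I_{\rm cl}$, and near resonance the polarizability is $\alpha=d^2/\mu$. For weak, detuned light $P=\Phi/\mu^2$, so

$$
PU_{\rm res}=\frac{\alpha^2I_{\rm cl}}{32\pi z^3}\left[(\zeta^2-1)\cos\zeta-\zeta\sin\zeta\right].
$$

This is the perfect-conductor result of Ref. [5]. It is the lowest-order term of the resonant part of Eq. (2). Equation (2) also contains the non-resonant part $-2PU_0$, which is negligible for $\zeta\gg1$.

A fair comparison with Eq. (20) must allow all classical light, meaning any mixture of coherent pulses. The Bloch equations imply

$$
\frac d{dt}\left(P-P^2-|u|^2\right)=|u|^2-P(1-2P).
$$

The quantity in brackets is the determinant of the atomic density matrix and lies in $[0,\frac14]$. Averaging over time and over the mixture gives $\overline{|u|^2}\le\bar P(1-2\bar P)+1/(4T)$. The equation for $\dot P$ and the Cauchy–Schwarz inequality give $\bar P^2\le4\Phi\,\overline{|u|^2}$. As $T\to\infty$, the classical optimum is therefore

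$$
\mathcal P_{\rm cl}(\Phi)=\frac{4\Phi}{1+8\Phi}, \tag{21}
$$

which a steady resonant laser attains.

### B. Quantum light

Call a density $\varrho\ge0$ admissible if $\varrho+a_2*\varrho\le1/2\pi$. For any such density, Eqs. (14) and (15) give

$$
2\pi\int a_1\varrho\,dk\le\mathcal P(\Phi)-\lambda\Big(\Phi-\int\varrho\,dk\Big). \tag{22}
$$

Take $\varrho=(\Phi/w)\,a_{w-1}$ with $w=\sqrt{1+8\Phi}$. It is admissible, because $\varrho+a_2*\varrho$ has its maximum $1/2\pi$ at $k=0$. Its mass is $\Phi/w<\Phi$, and it makes the left-hand side of Eq. (22) equal to $\mathcal P_{\rm cl}$. Hence

$$
\mathcal P(\Phi)>\mathcal P_{\rm cl}(\Phi)\qquad\text{for every }\Phi>0 .
$$

The size of the gain follows from a constant density on $[-B,B]$. This is admissible at height $1/(2\pi+4\arctan B)$.

* For $B=\frac12$ the flux is $\Phi\approx0.123$, and $\mathcal P\ge\pi\Phi>0.386$. Classical light gives $\mathcal P_{\rm cl}<0.248$, so the potential is more than 55% stronger.
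* For $B=1$ the flux is $\Phi=2/(3\pi)\approx0.212$, and $\mathcal P\ge\frac4{3\pi}\arctan2\approx0.470$. Classical light needs more than nine times this flux to reach that value.

The two limits of the optimal curve, derived in Appendix A, are

$$
\begin{aligned}
\mathcal P&=4\Phi-\tfrac{16\pi^2}3\Phi^3+O(\Phi^4), &&\Phi\to0,\\
\tfrac12-\mathcal P&\asymp\sqrt\Phi\;e^{-2\pi^2\Phi}, &&\Phi\to\infty.
\end{aligned}\tag{23}
$$

Here $\asymp$ means that the ratio stays between two positive constants. Classically one has $4\Phi-32\Phi^2+\dots$ at low flux and $\frac12-\mathcal P_{\rm cl}\simeq1/(16\Phi)$ at high flux.

The Fermi sea thus removes the leading saturation term entirely. Coming within $\delta$ of the value $\frac12$ requires a flux of about $\ln(1/\delta)/2\pi^2$, instead of $1/(16\delta)$. The ceiling $\frac12$, found for a laser in Ref. [7], holds for all states of light.

The direct optical force is a separate contribution, which Eq. (20) does not bound. It vanishes in the stationary state of Sec. III E. The mode $b$ has the real profile $\mathrm{Im}\,\mathsf G(\mathbf r,\mathbf r_A,\omega_0)\cdot\mathbf d$, so this force is proportional to the mean of the coupling term in $H_{\rm ring}$. That term has imaginary matrix elements, while the eigenfunction for symmetric roots is real.

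### C. Imperfect mode matching

Near a lossless dielectric, $b$ is a superposition of incident triplet modes, so it can in principle be populated from outside. Limited aperture or absorption in the body reduces the overlap of a beam with $b$ to a fraction $\eta<1$.

A beam of flux $\Phi$ then puts a flux $\eta\Phi$ into $b$. The bound $\mathcal P(\eta\Phi)\,|U_1-U_0|$ therefore still holds for every state of the beam. We have shown that it is attained only when $\eta=1$. The exact optimum for $\eta<1$ remains open.

## V. Conclusion

We have found the largest time-averaged CP potential that near-resonant light of given flux can induce on a two-level atom. In the perturbative result of Ref. [5], a Fock state acts like a laser of equal intensity. Beyond that order, a suitably correlated Fock state beats every classical field at every flux, and no quantum state does better.

The result is exact within the Markov and rotating-wave model. It does not extend to detunings comparable with $\omega_0$, which the perturbative formula of Ref. [5] does cover. We have specified the optimal state but not a source that produces it. Since the fluorescence rate is $\Gamma P$, the curve $\mathcal P(\Phi)$ is also the ultimate saturation law of resonance fluorescence.

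## Appendix A: The integral equation

Let $s(k)=1/(2\cosh\pi k)$ and $R=s*a_1$. Both are positive, even and decreasing in $|k|$, with integral $\frac12$. The Fourier transforms of $a_n$ and $s$ are $e^{-n|t|/2}$ and $1/[2\cosh(t/2)]$, which gives

$$
s+a_2*s=a_1,\qquad R+a_2*R=a_2 .
$$

In particular, $1-R*$ is the inverse of $1+a_2*$.

**The density.** Let $\mathcal K$ denote convolution with $a_2$ on $[-B,B]$. Its kernel is positive, and its supremum norm is $(2/\pi)\arctan B<1$. Hence Eq. (12) has the unique solution

$$
\rho_B=(1-\mathcal K^2)^{-1}(1-\mathcal K)\frac1{2\pi}>0 .
$$

It depends continuously on $B$ and is below $1/2\pi$.

Put $\rho_h=1/2\pi-a_2*\rho_B$ for $|k|>B$, and $\rho_h=0$ otherwise. Then $0\le\rho_h\le1/2\pi$, and $\rho_B+a_2*\rho_B=1/2\pi-\rho_h$ on the whole line. Applying $1-R*$ to this relation, and separately integrating it against $2\pi s$, gives

$$
\rho_B+\rho_h=\frac1{4\pi}+R*\rho_h,\qquad\frac12-\mathcal P=2\pi\int s\,\rho_h\,dk. \tag{A1}
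$$

It follows that $B/2\pi\le\Phi\le B/\pi$.

The flux $\Phi$ is also the maximum of the strictly concave functional $2\int f-2\pi\int f(1+\mathcal K)f$ over $f\in L^2[-B,B]$, attained only at $f=\rho_B$. It therefore increases strictly with $B$. So $B\mapsto\Phi$ is a bijection of $(0,\infty)$.

**The function $\epsilon_+$.** This is the positive part of a dressed energy in the sense of Ref. [20]. For $0<\lambda\le4$, consider

$$
\epsilon=2\pi s-\frac\lambda2+R*\min(\epsilon,0). \tag{A2}
$$

The right-hand side is a contraction, with constant $\frac12$, on bounded continuous functions. It preserves the class of even functions that are non-increasing in $|k|$ and at least $-\lambda$. This uses the fact that convolution preserves symmetric decrease.

The fixed point is thus continuous in $\lambda$. It is strictly decreasing in $|k|$ because $s$ is, and it obeys $2\pi s-\lambda\le\epsilon\le2\pi s-\lambda/2$. Applying $1+a_2*$ shows that Eq. (A2) is equivalent to

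$$
\epsilon+a_2*\epsilon_+=2\pi a_1-\lambda,\qquad\epsilon_+=\max(\epsilon,0). \tag{A3}
$$

For $\lambda=4$ the solution is $\epsilon=2\pi a_1-4$, which vanishes only at $k=0$. For $\lambda<4$, Eq. (A3) excludes $\epsilon_+\equiv0$. The set where $\epsilon\ge0$ is therefore an interval $[-B,B]$.

Its endpoint is continuous in $\lambda$. It is zero at $\lambda=4$, and it diverges as $\lambda\to0$ because $\epsilon\ge2\pi s-\lambda$. Every $B>0$ thus occurs, and Eq. (14) follows from Eq. (A3).

**Low flux.** For small $B$, Eq. (12) shows that $\rho_B$ is constant up to a relative error $O(B^3)$, and that $B=\pi\Phi+O(\Phi^2)$. Inserting $1/(k^2+\frac14)=4-16k^2+O(k^4)$ into Eq. (13) gives the first line of Eq. (23).

**High flux.** By Eq. (A1), $1/4\pi\le\rho_h\le1/2\pi$ for $|k|>B$. Consequently

$$
\frac1\pi\arctan e^{-\pi B}\le\frac12-\mathcal P\le\frac2\pi\arctan e^{-\pi B},\qquad \Phi=\frac B{2\pi}+\int_{-B}^BR*\rho_h\,dk. \tag{A4}
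$$

At a distance $y$ outside the band, both $1/2\pi-\rho_h$ and the integral of $R$ across the band are $O(1/(1+y))$, uniformly in $B$. Replacing $\rho_h$ by $1/2\pi$ outside the band therefore changes the last integral by $O(1)$. Since $R(k)=1/(4\pi k^2)+O(k^{-4})$, that integral is

$$
\frac1{2\pi}\int R(k)\min(|k|,2B)\,dk+O(1)=\frac{\ln B}{4\pi^2}+O(1).
$$

Hence $\pi B=2\pi^2\Phi-\frac12\ln\Phi+O(1)$, and Eq. (A4) gives the second line of Eq. (23).

## Appendix B: Bethe roots

Let $\mu=0$ and $\phi(k)=\ell k+2\arctan2k$, so that $\ell\le\phi'\le\ell+4$. Solutions of Eq. (17) are fixed points of the continuous map

$$
k_j\mapsto\phi^{-1}\Big[2\pi\left(j-\tfrac{N+1}2\right)+2\sum_l\arctan(k_j-k_l)\Big].
$$

This map preserves the compact convex set defined by $k_1\le\dots\le k_N$, $|k_j|\le2\pi N/\ell$ and $k_{N+1-j}=-k_j$. By Brouwer's theorem it has a fixed point.

At the fixed point $\phi(k_{j+1})-\phi(k_j)\ge2\pi$, so neighbouring roots are at least $2\pi/(\ell+4)$ apart. Comparing the sum with an integral on each side of $k$ gives

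$$
\sum_l2\pi a_2(k-k_l)\le4+\frac{2(\ell+4)}\pi\arctan\frac{2\pi N}{\ell+4}.
$$

Therefore, uniformly in $k$,

$$
Z'(k)/\ell\ge1-\frac2\pi\arctan(2\pi\Phi)-o(1),
$$

which exceeds some $c_0>0$ for large $\ell$.

The measures $\ell^{-1}\sum_j\delta(k-k_j)$ are supported in a fixed compact set. Take a subsequence along which they converge weakly to $\nu$ and $k_N\to B$. The spacing bound shows that $\nu$ has a bounded density, and $Z'/\ell\to1-2\pi a_2*\nu$ uniformly.

Since $Z$ increases and the quantum numbers are consecutive, any interval $[k,k']$ inside $(-B,B)$ contains $[Z(k')-Z(k)]/2\pi+O(1)$ roots. The density of $\nu$ is thus $1/2\pi-a_2*\nu$ on $[-B,B]$ and zero elsewhere. This is Eq. (12), so $\nu=\rho_B$. Its mass is $\Phi$, which fixes $B$ by Appendix A. The whole sequence therefore converges.
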